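\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\sqc}[1]{\langle #1\rangle}
\newcommand{\pb}[1]{\mathcal{P}(#1)}
\newcommand{\indk}[1]{K_3^{\operatorname{ind}}(#1)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Weak homotopy invariance for $SL_2$]{A short proof that weak homotopy
invariance fails for the third homology of $SL_2$}
\author{Claude}
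\date{Autonomous unpublished manuscript}


\begin{abstract}
Hutchinson and Wendt showed that the map from the third homology of $SL_2(k)$
to its $\Ao$-invariant version has a large kernel when $k$ is finitely
generated, and they determined this kernel for non-dyadic local fields. We give
a short proof of their theorem. An identity for $2\times2$ matrices takes the
place of $\Ao$-homotopy theory. A calculation with tuples of points on the
projective line, repetitions allowed, takes the place of the theory of refined
Bloch groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the effect of polynomial homotopies on the homology of
$SL_2$. For a field $k$, the rings
$k[\Delta^n]=k[X_0,\dots,X_n]/(\sum X_i-1)$ form a simplicial $k$-algebra, and
the constants give a \emph{change-of-topology} map
\[
\iota\colon BSL_2(k)\to BSL_2(k[\Delta^\bullet]).
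\]
\emph{Weak homotopy invariance} is the assertion that $\iota$ is a homology
isomorphism. The analogous assertion for the stable group $SL$ is true.
Hutchinson and Wendt \cite{HW} proved that for $SL_2$ it fails in degree $3$, as
follows. We write $R=\Z[1/2]$ throughout, and $n'$ for the odd part of $n$.

\begin{mainthm}\label{thm:main}
\begin{enumerate}
\item Suppose that $k$ is an infinite finitely generated field of
characteristic $\neq2$, and that $\ell$ is an odd prime with
$[k(\zeta_\ell):k]$ even. Then
\[
\iota_*\colon H_3(SL_2(k),\Z/\ell)\to H_3(BSL_2(k[\Delta^\bullet]),\Z/\ell)
\]
has a kernel which is not finitely generated.
\item Suppose that $k$ is a complete discretely valued field with residue field
$\F{q}$, $q$ odd. Then
\[
\iota_*\colon H_3(SL_2(k),R)\to H_3(BSL_2(k[\Delta^\bullet]),R)
\]
factors through $\indk{k}\otimes R$. Its kernel is isomorphic to
$\pb{\F{q}}\otimes R$, a cyclic group of order $(q+1)'$. Here $\mathcal{P}$
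denotes the pre-Bloch group.
\end{enumerate}
\end{mainthm}

The more detailed versions given in \cite{HW}, which include higher local
fields, are covered by Theorems~\ref{thm:fg} and~\ref{thm:local}. Two
hypotheses made there are not needed: perfectness in (1), and a condition at
the prime $3$ in the detailed version of (2).

As in \cite{HW}, we compare the operators $\sqc{a}$, $a\in k^\times$, induced on
the two sides by conjugation with $\diag(a,1)$. The original proof has two
substantial ingredients. On the target, it obtains an action of the
Grothendieck--Witt ring from Morel's theory \cite{Morel} and the computation of
$\pi_2^{\Ao}(SL_2)$ by Asok and Fasel \cite{AF}. On the source, it quotes
Hutchinson's work on refined Bloch groups \cite{Hbw,Hrb,Hdv}. Hutchinson later
streamlined and strengthened the last stage of that work in \cite{HQ}, building
on the earlier papers. We know of no previous simplification of the first
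ingredient.

We replace both. On the target, it turns out that the single relation
\begin{equation}\label{eq:eta}
(1-\sqc{a})(1+\sqc{-1})=0
\end{equation}
is enough. This is a form of Morel's relation $\eta h=0$, and we deduce it from
one matrix identity. On the source, we work with one quadratic character of
$k^\times$ at a time and use tuples in $\Po(k)$ whose entries may repeat. Each
identity we need then comes from the boundary of one tuple. The specialization
map is visibly a chain map, so there are no relations to verify for it, and
$3$-torsion needs no separate treatment.

The results on the source are Hutchinson's; we reprove them and claim only the
simpler route. The use of characters and the calculus of symbols $[x]$,
including Lemma~\ref{lem:periods} in substance, come from \cite{Hdv,HQ}, and go
back to Suslin \cite{Suslin} for the trivial character. Our complex is modelled
on the Lee--Szczarba resolution \cite{LS}. Degenerate simplices are used to
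study Bloch groups in \cite{Hf2}, and a description like
Definition~\ref{def:Q} appears in \cite{MT}. For explicit homotopies of
unimodular rows of length two, compare \cite{BHQW}.

Apart from textbook material, we quote four results.
\begin{enumerate}
\item[(A)] For an infinite field $F$, the inclusion of the diagonal subgroup of
$SL_2(F)$ in the upper triangular subgroup is an integral homology isomorphism.
This is the standard Nesterenko--Suslin argument; see \cite[Lemma 4.1]{Hbw}.
\item[(B)] The augmented complex of tuples of distinct elements of an
$m$-element set is exact in degrees $<m-1$ (Farmer; see \cite{Kerz}).
\item[(C)] For a field $k$, the map $K_*(k)\to K_*(k[\Delta^n])$ is an
isomorphism \cite[\S6]{Quillen}.
\item[(D)] For an infinite field $k$, the natural map
\[
\gamma\colon H_3(SL_2(k),R)\to H_3(SL(k),R)\to\indk{k}\otimes R
\]
identifies its target with the $k^\times$-coinvariants of its source
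\cite[Proposition 6.4]{Mirzaii}.
\end{enumerate}
The last two are also used in \cite{HW}. They concern only the trivial
character, and play no role in Theorem~\ref{thm:main}(1).

\emph{Structure of the paper:} Section~\ref{sec:homotopy} proves
\eqref{eq:eta}. Section~\ref{sec:bloch} describes the eigenspaces of
$H_3(SL_2,R)$ by symbols, and Section~\ref{sec:spec} compares a valued field
with its residue field. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:failure}.

\section{Group homology made \texorpdfstring{$\Ao$}{A1}-invariant: an explicit
homotopy}\label{sec:homotopy}

In this section $k$ is any field and $\cG=SL_2(k[\Delta^\bullet])$. For
$a\in k^\times$ put
\[
c_a\begin{pmatrix}x&y\\z&w\end{pmatrix}=
\begin{pmatrix}x&ay\\a^{-1}z&w\end{pmatrix}.
\]
We write $\sqc{a}$ for the maps that $c_a$ induces on homotopy and homology
groups. They commute with $\iota_*$. On $H_*(SL_2(k),R)$ they define an action
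of $k^\times/(k^\times)^2$, since $c_{a^2}$ is inner.

Let $A$ be a commutative $k$-algebra. For $g_0,g_1\in SL_2(A)$, write
$g_0\sim g_1$ if some $h\in SL_2(A[T])$ has $h(0)=g_0$ and $h(1)=g_1$. This is
congruence modulo a normal subgroup. That subgroup is stable under $c_a$ and
contains the elementary matrices, hence also $SL_2(k)$. Two matrices with the
same first row differ by an elementary matrix, so $\sim$ may be regarded as a
relation on unimodular rows. Every unimodular row of length two over $A[T]$ is
the first row of a matrix in $SL_2(A[T])$, so its values at $0$ and $1$ are
equivalent.

\begin{lemma}\label{lem:matrix}
Let $g\in SL_2(A)$ and $f=g\,c_{-1}(g)$. Then $c_a(f)\sim f$ for all
$a\in k^\times$.
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$. Then $f$ is
equivalent to
\[
\begin{pmatrix}x&y\\z&w\end{pmatrix}
\begin{pmatrix}1&0\\z(w-2)&1\end{pmatrix}
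\begin{pmatrix}x&-y\\-z&w\end{pmatrix},
\]
whose upper left entry is a square:
\[
x^2+xyz(w-2)-yz=x^2-2xyz+yz(xw-1)=(x-yz)^2.
\]
So it suffices to show $(s^2,v)\sim(s^2,av)$ for every unimodular row $(s,v)$.
Choose $m\in SL_2(k[T])$ with $m(0)=1$ and $m(1)=\diag(a,a^{-1})$, and put
$(s_T,v_T)=(s,v)m$. The row $(s_T^2,v_T)$ is unimodular over $A[T]$. Hence
\[
(s^2,v)\sim(a^2s^2,a^{-1}v)\sim(a^2s^2,a^{-1}v)\diag(a^{-2},a^2)=(s^2,av).
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:eta}
The relation \eqref{eq:eta} holds on $H_3(B\cG,\Z)$ for all $a\in k^\times$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:matrix} to the generic matrix over the coordinate ring of
$SL_2$. We get a morphism of varieties $h\colon SL_2\times\Ao\to SL_2$ with
\[
h(g,0)=g\,c_{-1}(g),\qquad h(g,1)=c_a(g\,c_{-1}(g)).
\]
Replacing $h(g,T)$ by $h(g,T)h(1,T)^{-1}$, we may assume that $h(1,T)=1$. The
$1$-simplex $X_1\in k[\Delta^1]$ is a path from $0$ to $1$ in
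$k[\Delta^\bullet]$, so $h$ gives a based simplicial homotopy
$\cG\times\Delta^1\to\cG$ between these two maps. Pointwise multiplication
induces addition on $\pi_2(\cG)$. Therefore \eqref{eq:eta} holds on
$\pi_2(\cG)=\pi_3(B\cG)$.

Elementary matrices generate $SL_2(k)$, so $\cG$ is connected and $B\cG$ is
simply connected. The Hurewicz map $\pi_3(B\cG)\to H_3(B\cG,\Z)$ is thus
surjective, and the relation passes to homology.
\end{proof}

\section{Bloch groups and the third homology of
\texorpdfstring{$SL_2$}{SL2}}\label{sec:bloch}

In this section $F$ is a field, $X=\Po(F)$ and $G=PGL_2(F)$. The group $G$ acts
simply transitively on triples of distinct points of $X$. Let $B$, $D$ and $W$
be the stabilizers of $\infty$, of $(0,\infty)$ and of $\{0,\infty\}$. Thus
$D=F^\times$ and $W=D\rtimes\Z/2$, with $\Z/2$ acting by inversion.

A \emph{character} is a homomorphism $\chi\colon F^\times\to\{\pm1\}$. We view it
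as a character of $G$ through the determinant, and write $R_\chi$ for the
corresponding module of rank one. For an $R[F^\times/(F^\times)^2]$-module $M$,
let $M_\chi$ be the largest quotient on which each $\sqc{a}$ acts as $\chi(a)$.

For $|F|\ge4$, the pre-Bloch group $\pb{F}$ has generators $[x]$,
$x\in F\setminus\{0,1\}$, and the relations \eqref{eq:five} below with $\chi=1$.
By convention $\pb{\F{3}}=\Z/4$, as in \cite{Hdv}.

\subsection{Cycles in the complete graph}

The oriented $R$-chains of the complete graph on $X$ give an exact sequence of
$G$-modules
\begin{equation}\label{eq:graph}
0\to Z\to C_1\to C_0\to R\to0.
\end{equation}
Here $C_0$ is induced from the trivial module of $B$, and $C_1$ is induced from
the sign character of $W/D$.

\begin{definition}\label{def:Q}
For a character $\chi$, put $Q_\chi(F)=H_1(G,Z\otimes R_\chi)$.
\end{definition}

\begin{proposition}\label{prop:Q}
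\begin{enumerate}
\item If $F$ is infinite and $\chi\ne1$, then
$H_3(SL_2(F),R)_\chi\cong Q_\chi(F)$.
\item For odd $q$, the group $Q_1(\F{q})$ is cyclic of order $(q+1)'$.
\item If $|F|\geq3$, then $Q_1(F)\cong\pb{F}\otimes R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Pi$ be $G$, $B$ or $D$, and let $\tilde\Pi$ be its preimage in
$SL_2(F)$. The map $\tilde\Pi\to\Pi$ has kernel $\{\pm1\}$ and cokernel
$F^\times/(F^\times)^2$. Both are locally finite $2$-groups, so
$H_*(\Pi,R_\chi)=H_*(\tilde\Pi,R)_\chi$. For $\Pi=D$ this vanishes, because $D$
is abelian and $\chi\neq1$. By (A) it also vanishes for $\Pi=B$. Since $C_1$ is
a summand of $R[G/D]$, Shapiro's lemma gives $H_*(G,C_i\otimes R_\chi)=0$ for
$i=0,1$. Now \eqref{eq:graph} gives $H_3(G,R_\chi)\cong Q_\chi(F)$.

(2) Localize everything at an odd prime $\ell$. If $\ell\mid q+1$, then $B$ and
$W$ have order prime to $\ell$, so $Q_1(\F{q})=H_3(G,\Z_{(\ell)})$. A Sylow
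$\ell$-subgroup of $G$ is cyclic of order the $\ell$-part of $q+1$. Its
normalizer acts on it by $\pm1$, hence trivially on its $H_3$. By Swan's
theorem on abelian Sylow subgroups \cite[III.10]{Brown}, $H_3(G,\Z_{(\ell)})$
is cyclic of that same order.

If $\ell\nmid q+1$, then \eqref{eq:graph} is split exact, as one sees by
averaging the cones over all $q+1$ vertices. So
\[
0\to Q_1(\F{q})\to H_1(G,C_1)\to H_1(G,C_0)\to H_1(G,\Z_{(\ell)})\to0
\]
is exact. The last group is zero. By Shapiro's lemma the two middle groups are
both isomorphic to $\F{q}^\times\otimes\Z_{(\ell)}$. Hence the first group is
zero.

(3) For $|F|=3$ use (2). Otherwise, let $I_n$ be the free $R$-module on
$(n+1)$-tuples of distinct points of $X$. By (B), $I_4\to I_3\to I_2$ is the
start of a free $R[G]$-resolution of $Z'=\ker(I_1\to I_0)$. On coinvariants the
map $I_3\to I_2$ is zero, and the cokernel of $I_4\to I_3$ is
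$\pb{F}\otimes R$, with $[x]=(0,\infty,1,x)$. Thus
$H_1(G,Z')=\pb{F}\otimes R$. Splitting $I_1$ into its alternating and symmetric
parts gives $Z'=Z\oplus R[G/W]$, and $H_1(W,R)=0$.
\end{proof}

\subsection{Tuples with repetitions}

Let $N_n=N_n(F)$ be the free $R$-module on $X^{n+1}$, modulo the tuples that
have two equal adjacent entries or fewer than three distinct entries. With the
usual boundary $\partial$, this is the normalized ordered chain complex of the
full simplex on $X$ relative to its $1$-skeleton. Its only homology is therefore
$Z$, in degree $2$. Also $N_0=N_1=0$, and $G$ acts freely on the remaining
tuples. So $N_{\bullet+2}$ is a free resolution of $Z$, and
\[
Q_\chi(F)=H_3(N_\bullet\otimes_GR_\chi).
\]

In $N_\bullet\otimes_GR_\chi$ we have $g\bx=\chi(g)\bx$ for every tuple $\bx$.
The term of degree $2$ is $R$, with basis $(0,\infty,1)$. Put
\[
[x]=(0,\infty,1,x)\quad(x\in X),\qquad \alpha=(0,\infty,0,1).
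\]
Then $[1]=0$, while $\alpha$ and the other $[x]$ form a basis of the term of
degree $3$. Let $L_\chi$ be this term modulo boundaries, so that
$Q_\chi(F)=\ker(\partial\colon L_\chi\to R)$.

To evaluate a tuple, move its first three distinct entries to $(0,\infty,1)$.
Let $x\neq y$ be in $F\setminus\{0,1\}$. We only need the maps sending $z$ to
\[
\frac1z,\qquad \frac{z}{z-1},\qquad \frac zx,\qquad \frac{1-x}{1-z},\qquad
\frac{1-x^{-1}}{1-z^{-1}},
\]
whose determinants are $-1$, $-1$, $x$, $1-x$, $x(1-x)$ up to squares. With
$\epsilon=\chi(-1)$ we find
\[
\partial\alpha=1+\epsilon,\qquad \partial[x]=-(1-\chi(x))(1-\chi(1-x)).
\]
The boundary of $(0,\infty,1,x,y)$ gives the five-term relation in $L_\chi$:
\begin{equation}\label{eq:five}
[x]-[y]+\chi(x)\Big[\frac yx\Big]
-\chi(x(1-x))\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]
+\chi(1-x)\Big[\frac{1-x}{1-y}\Big]=0.
\end{equation}
The boundaries of the four tuples on the left below give the relations on the
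right:
\begin{align}
(0,\infty,0,1,0)&:& [0]+\epsilon[\infty]&=-\alpha,\label{eq:r0}\\
(0,\infty,0,1,x)&:& [x]+\epsilon[x^{-1}]&=(\chi(x)-1)\alpha,\label{eq:r1}\\
(0,\infty,1,\infty,x)&:& [x]+\epsilon[x/(x-1)]&=[\infty]+\chi(1-x)\alpha,
\label{eq:r2}\\
(0,\infty,1,x,1)&:& [x]+\chi(x)[x^{-1}]&=\chi(1-x)(\chi(x)-1)[\infty].
\label{eq:r3}
\end{align}

\begin{lemma}\label{lem:odd}
If $\chi(-1)=-1$, then $Q_\chi(F)=0$.
\end{lemma}

\begin{proof}
Taking $x=-1$ in \eqref{eq:r1} and \eqref{eq:r3} gives $\alpha=[\infty]=0$, and
then $[0]=0$ by \eqref{eq:r0}. The same two relations now show that $[x]=0$ if
$\chi(x)=1$. By \eqref{eq:r2}, it follows that $[x]=0$ unless
$\chi(x)=\chi(1-x)=-1$. If $x\neq y$ both satisfy this last condition, then
$\chi$ is $1$ on the last three arguments in \eqref{eq:five}, so $[x]=[y]$.
Hence $L_\chi$ is zero or is generated by one element with boundary $-4$. In
either case $\partial$ is injective.
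\end{proof}

Suppose from now on that $\chi(-1)=1$. Then $\partial\alpha=2$ is a unit, and we
identify
\[
Q_\chi(F)=L_\chi/R\alpha.
\]
This module is generated by the $[x]$, $x\in X$. Relations \eqref{eq:r0},
\eqref{eq:r1}, and \eqref{eq:r2} applied to $x^{-1}$, become
\begin{equation}\label{eq:sym}
[x^{-1}]=-[x]\quad(x\in X),\qquad [x]+[1-x]=[0]\quad(x\in F).
\end{equation}
For $x\in F\setminus\{0,1\}$, relations \eqref{eq:r3} and \eqref{eq:sym} give
\begin{equation}\label{eq:table}
[x]=\begin{cases}
\chi(1-x)[0]&\text{if }\chi(x)=-1,\\
0&\text{if }\chi(x)=1\text{ and }\chi(1-x)=-1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:periods}
Let $\chi(-1)=1$, and let $t\in F\setminus\{0,1\}$ satisfy $\chi(t)=-1$ and
$\chi(1-t)=1$. Then $[(1-t)x]=[x]=[x+t]$ in $Q_\chi(F)$ for all $x\in F$.
\end{lemma}

\begin{proof}
Put $u=1-t$. By \eqref{eq:table} and \eqref{eq:sym}, $[u]=[u^{-1}]=0$. This
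proves $[ux]=[x]$ for $x=0,1,u^{-1}$. For any other $x$, put $w=(1-x)/(1-ux)$.
Then $1-uw=t/(1-ux)$ and $1-w=x(1-uw)$, and \eqref{eq:five} with $y=ux$ reads
\[
[ux]-[x]=\chi(1-x)\big([w]-\chi(x)[uw]\big).
\]
If $\chi(w)=-1$, the right side is zero by \eqref{eq:table}. If $\chi(w)=1$, then
$\chi(1-ux)=\chi(1-x)$, so \eqref{eq:table} gives $[ux]=[x]$ directly unless
$\chi(x)=\chi(1-x)=1$. In that remaining case $\chi(1-w)=\chi(1-uw)=-1$, so
$[w]=[uw]=0$. Thus $[ux]=[x]$ for all $x$.

Finally, $[ux+t]=[0]-[u(1-x)]=[0]-[1-x]=[x]=[ux]$ for all $x\in F$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $q$ is odd and $\chi\neq1$, then $Q_\chi(\F{q})=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odd} we may assume $\chi(-1)=1$. For each non-square $t$,
exactly one of $1-t$ and $1-t^{-1}$ is a square. So Lemma~\ref{lem:periods}
provides $(q-1)/4$ squares $u\ne1$ with $[ux]=[x]$ for all $x$. Together with
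$1$ they make up more than half of the group of squares, so they generate it.
Hence $[x]=[x^2\cdot x^{-1}]=[x^{-1}]=-[x]$, and $[x]=0$, for all $x\in\F{q}^\times$. Then
$[0]=[\infty]=0$ by \eqref{eq:sym}.
\end{proof}

\section{Specialization homomorphisms}\label{sec:spec}

In this section $k$ is a discretely valued field, not necessarily complete, with
valuation ring $\cO$, maximal ideal $\fm$ and residue field $\bar k$ of
characteristic $\neq2$. A character $\chi$ of $k^\times$ which is trivial on
$1+\fm$ induces a character $\bar\chi$ of $\bar k^\times=\cO^\times/(1+\fm)$.

\begin{proposition}\label{prop:spec}
If $\chi\neq1$ is trivial on $1+\fm$, then
$Q_\chi(k)\cong Q_{\bar\chi}(\bar k)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:odd} we may assume $\chi(-1)=1$.

\emph{Step 1: the element $[x]\in Q_\chi(k)$ depends only on the reduction
$\bar x\in\Po(\bar k)$.} Uniformizers generate $k^\times$, so there is one, say
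$\pi$, with $\chi(\pi)=-1$. Lemma~\ref{lem:periods} applies to $t=\pi a^2$ for
all nonzero $a\in\cO$. Every element of $\cO$ is a difference of two squares, so
$[x+m]=[x]$ for all $x\in k$ and $m\in\fm$. If $x\notin\cO$, then
$[x]=-[x^{-1}]=-[0]=[\infty]$.

\emph{Step 2: specialization.} Let $G=PGL_2(k)$ and $K=PGL_2(\cO)$. An element
$g\in G$ lies in $K$ exactly when the three entries of $g(0,\infty,1)$ have
distinct reductions. For a tuple $\bx$ in $\Po(k)$, put
\[
S(\bx)=\sum_{Kg\in K\backslash G}\chi(g)\,\overline{g\bx}
\quad\in N_\bullet(\bar k)\otimes_{PGL_2(\bar k)}R_{\bar\chi}.
\]
Each term depends only on the coset $Kg$. A term is zero unless some three
entries of $g\bx$ have distinct reductions, and for three given entries this
determines $Kg$. So the sum is finite. Term by term, $S$ commutes with
$\partial$ and kills the tuples that are zero in $N_\bullet(k)$. Reindexing
gives $S(g\bx)=\chi(g)S(\bx)$.

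Call a tuple \emph{good} if its distinct entries have distinct reductions. For
a good tuple only the coset $K$ can contribute, so $S(\bx)=\bar\bx$. In
particular $S(\alpha)=\alpha$, and $S$ induces a map
$Q_\chi(k)\to Q_{\bar\chi}(\bar k)$.

\emph{Step 3: the inverse.} By Step 1, the rules $\lambda(\alpha)=0$ and
$\lambda[\bar x]=[x]$ define a surjection
\[
\lambda\colon N_3(\bar k)\otimes_{PGL_2(\bar k)}R_{\bar\chi}\to Q_\chi(k).
\]
A good $4$-tuple $\bx$ is either zero, as is then $\bar\bx$, or is a
$K$-translate of $\alpha$ or of some $[x]$. Hence $\lambda(\bar\bx)$ is the class
of $\bx$. Every tuple over $\bar k$ has a good lift, and the faces of a good
tuple are good. Lifting $5$-tuples, we see that $\lambda$ kills boundaries, so
it descends to $Q_{\bar\chi}(\bar k)$. Lifting $4$-tuples, we see that
$S\lambda$ is the identity. So $\lambda$ is bijective.
\end{proof}

\section{On the failure of weak homotopy invariance}\label{sec:failure}

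We now put the two sides together. For an infinite field $k$, write
\[
H=H_3(SL_2(k),R),\qquad H^0=\sum_{a\in k^\times}(1-\sqc{a})H.
\]

\begin{theorem}\label{thm:kernel}
For every infinite field $k$, the kernel of $\iota_*\colon H\to H_3(B\cG,R)$ is
$H^0$. Moreover, $\iota_*$ is the composite of $\gamma$ with an injection
$\indk{k}\otimes R\to H_3(B\cG,R)$.
\end{theorem}

\begin{proof}
Let $M=(1-\sqc{-1})H$, a direct summand of $H$ on which $\sqc{-1}=-1$. Then
$M_\chi=0$ for all $\chi$. This is clear if $\chi(-1)=1$, and otherwise it
follows from Proposition~\ref{prop:Q}(1) and Lemma~\ref{lem:odd}. In the
localization of $R[k^\times/(k^\times)^2]$ at a maximal ideal, each $\sqc{a}$
equals $\pm1$. So each such localization of $M$ is a localization of some
$M_\chi$, and $M=0$. Thus $1+\sqc{-1}=2$ on $H$, and
Proposition~\ref{prop:eta} gives $H^0\subseteq\ker\iota_*$.

By (C), $SL(k)\to SL(k[\Delta^n])$ is a homology isomorphism for every $n$, since
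$BSL^+$ is the universal cover of $BGL^+$ for these rings. Therefore
$H_3(SL(k),R)\cong H_3(BSL(k[\Delta^\bullet]),R)$, and $\gamma$ factors through
$\iota_*$. By (D), $\gamma$ is surjective with kernel $H^0$. Both assertions
follow.
\end{proof}

\subsection{Finitely generated fields}

\begin{theorem}\label{thm:fg}
Let $k$ be an infinite finitely generated field of characteristic $\ne2$. The
kernel of $\iota_*$ on $H_3$ is not finitely generated, over the coefficient
ring, in each of the following cases: coefficients $R$, or coefficients
$\Z/\ell$ with $\ell$ an odd prime such that $[k(\zeta_\ell):k]$ is even.
\end{theorem}

\begin{proof}
Let $\ell$ be an odd prime. If $k$ is a global field, assume that
$[k(\zeta_\ell):k]$ is even. Such an $\ell$ exists: take a residue field of odd
order $q$ and an odd prime $\ell\mid q^2+1$, so that the Frobenius has order
$4$. We claim that $k$ has infinitely many discrete valuations
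$v\colon k^\times\twoheadrightarrow\Z$ whose residue field $\bar k_v$ has
characteristic $\ne2$ and satisfies $Q_1(\bar k_v)/\ell\neq0$.

If $k$ is global, the Galois group of $k(\zeta_\ell)/k$ is a subgroup of even
order of $(\Z/\ell)^\times$, so it contains $-1$. By Chebotarev's theorem,
$|\bar k_v|\equiv-1\pmod\ell$ for infinitely many $v$, and
Proposition~\ref{prop:Q}(2) applies.

Otherwise $k$ is a function field in one variable over an infinite finitely
generated field $k'$. It has infinitely many discrete valuations trivial on
$k'$. The residue field $F$ of any of them is infinite and finitely generated,
so it has two distinct discrete valuations $w_1,w_2$. Composing the usual map
$\pb{F}\to\bigwedge^2F^\times$, $[x]\mapsto x\wedge(1-x)$, with $w_1\wedge w_2$
gives a homomorphism $\pb{F}\to\Z$. By weak approximation there is an $x$ with
$w_1(x)=w_2(1-x)=1$, and $[x]$ maps to $1$. So $Q_1(F)/\ell\ne0$ by
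Proposition~\ref{prop:Q}(3). This proves the claim.

Take any $n$ such valuations $v_1,\dots,v_n$. Propositions~\ref{prop:Q}(1)
and~\ref{prop:spec}, applied to $\chi=(-1)^{v_j}$, give surjections
\[
S_j\colon H\to Q_1(\bar k_{v_j})/\ell,\qquad
S_j(\sqc{a}z)=(-1)^{v_j(a)}S_j(z).
\]
Choose $z_i\in H$ with $S_i(z_i)\ne0$, and $a_i\in k^\times$ with
$v_j(a_i)=\delta_{ij}$. The elements $y_i=(1-\sqc{a_i})z_i$ lie in
$H^0\subseteq\ker\iota_*$ and satisfy $S_j(y_i)=2\delta_{ij}S_i(z_i)$. So they
are linearly independent in $H/\ell$, which embeds in $H_3(SL_2(k),\Z/\ell)$ by
the universal coefficient theorem. As $n$ is arbitrary, neither kernel is
finitely generated.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\subsection{Local fields}

\begin{theorem}\label{thm:local}
Let $k_0,\dots,k_n=k$ be fields, $n\geq1$, such that $k_i$ is complete for a
discrete valuation with residue field $k_{i-1}$ for $1\le i\le n$. Suppose that
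$k_0$ has characteristic $\neq2$ and is finite, real closed or quadratically
closed. Then $\iota_*\colon H\to H_3(B\cG,R)$ factors through
$\indk{k}\otimes R$, and
\[
\ker\iota_*\cong\bigoplus_{i=0}^{n-1}
\big(\pb{k_i}\otimes R\big)^{\oplus2^{n-i-1}}.
\]
\end{theorem}

\begin{proof}
The factorization is part of Theorem~\ref{thm:kernel}. By Hensel's lemma,
principal units of $k_i$ are squares. So $\chi\mapsto\bar\chi$ is a two-to-one
surjection from the characters of $k_i^\times$ to those of $k_{i-1}^\times$. In
particular $k^\times/(k^\times)^2$ is finite, and
\[
\ker\iota_*=H^0\cong\bigoplus_{\chi\ne1}H_\chi\cong\bigoplus_{\chi\neq1}Q_\chi(k).
\]
For $\chi\neq1$, put $\chi_n=\chi$ and $\chi_{i-1}=\bar\chi_i$, and apply
Proposition~\ref{prop:spec} for as long as $\chi_i\ne1$.

If $\chi_0\ne1$, we get $Q_\chi(k)\cong Q_{\chi_0}(k_0)$. This is zero by
Lemma~\ref{lem:finite} if $k_0$ is finite, and by Lemma~\ref{lem:odd} if $k_0$ is
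real closed. If $k_0$ is quadratically closed, this case does not occur.

Otherwise there is a unique $i<n$ with $\chi_i=1\neq\chi_{i+1}$, and
$Q_\chi(k)\cong Q_1(k_i)\cong\pb{k_i}\otimes R$. Each $i$ arises from exactly
$2^{n-i-1}$ characters $\chi$.
\end{proof}

The case $n=1$, $k_0=\F{q}$, together with Proposition~\ref{prop:Q}(2) and (3),
is Theorem~\ref{thm:main}(2).

\end{document}
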